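\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Directional Closure Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rejected two-sided hypothesis is usually reported together with the sign of its estimate. For dependent test statistics, it is a long-standing question whether closed procedures keep their guarantees when wrong signs are counted as errors. We answer it for closed procedures that average e-values with a common calibrator and monotone weights. For jointly normal estimates with arbitrary correlation, these procedures control the directional familywise error rate, false discovery proportion and false discovery rate at the nominal level. The result covers all graphs, online procedures and $t$-tests with an unknown covariance matrix, and it fails if only the marginals are normal. For procedures based on $p$-values we obtain explicit constants. At level $0.05$, the closed Benjamini--Yekutieli procedure has a directional false discovery rate of at most $0.0504$. A graphical Bonferroni procedure can exceed its level by at most a factor that is doubly logarithmic in its smallest local level.
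\end{abstract}

\noindent\textbf{Keywords:} closure principle, directional errors, e-values, false discovery rate, online multiple testing

\section{Introduction}

Closed testing \cite{MPG} is valid for a simple reason. The set of true hypotheses is fixed, and an error can only occur if the local test of this one set rejects. In practice, however, rejecting $\theta_i=0$ is followed by the claim that $\theta_i$ has the sign of its estimate. A claim can then also be wrong because a nonzero parameter was estimated with the opposite sign. The set of wrong claims depends on the data, so the usual argument no longer applies.

Shaffer \cite{Sh} proved that a step-down procedure controls these directional errors for independent statistics under conditions on their marginals, and gave a counterexample with Cauchy statistics. Finner \cite{Fi} extended the positive result to a large class of closed procedures. Further results need independence or special forms of dependence \cite{SSF,GR}, and a numerical study is given in \cite{WBT}. For fixed-sequence testing under arbitrary dependence, the level has to be reduced along the sequence \cite{GGR}. Heller and Solari \cite{HS} obtained simultaneous bounds on the number of correct signs for independent $p$-values. For the false discovery rate (FDR) under arbitrary dependence, the Benjamini--Yekutieli (BY) procedure has a directional guarantee \cite{BY01,BY05}.

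Meanwhile, closure has been extended to e-values \cite{VW}. This has led to new graphical procedures \cite{HL}, to uniform improvements of the e-BH and BY procedures \cite{WR,Xetal} and to online FDR procedures \cite{XFR}. These methods are designed for unknown dependence. To our knowledge, none of them has been shown to justify sign claims in that case.

Our main contribution is a closure principle for directional errors with jointly normal estimates. We move the mean vector to the observed estimate along a Brownian path and treat a hypothesis as true once its coordinate has touched zero. The resulting random set contains all wrong claims, and under a stability condition its local e-value behaves like that of a fixed set of true hypotheses. Brownian interpolation is a standard device for Gaussian inequalities, and the construction can be seen as a dynamic form of Shaffer's reduction to means that are zero or infinite. For weighted averages of e-values the principle gives exact control. For $p$-value procedures it gives an explicit factor above one, which we do not remove.

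Section \ref{sec:setup} defines the model and the error rates. Section \ref{sec:principle} proves the principle and shows that normal marginals are not enough. Section \ref{sec:e} treats offline and online procedures based on e-values, and Section \ref{sec:p} treats procedures based on $p$-values. We conclude in Section \ref{sec:discussion}.

\section{Directional multiple testing}\label{sec:setup}

We test $H_i:\theta_i=0$ for $i\in[m]=\{1,\dots,m\}$ with the statistics
\begin{equation}\label{eq:model}
T_i=X_i/S_i,\qquad X=\theta+Z,\qquad Z\sim N_m(0,\Sigma).
\end{equation}
Here $\Sigma$ is any correlation matrix, possibly singular. The vector $S=(S_1,\dots,S_m)$ is positive and independent of $Z$, and its components may depend on each other arbitrarily. The case $S\equiv1$ gives $z$-tests, and $S_1=\dots=S_m$ covers a pooled variance estimate. The coordinatewise one-sample $t$-statistics of a normal sample with unknown covariance matrix also have the form \eqref{eq:model}, with $S_i$ the ratio of the sample and true standard deviations. In all three cases the $S_i$ are identically distributed.

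Every rejection of $H_i$ comes with the claim that $\theta_i$ is nonzero and has the sign of $T_i$. We write
\[
I_0=\{i:\theta_i=0\}\qquad\text{and}\qquad D=\{i:\theta_iX_i\le0\}\supseteq I_0 .
\]
Thus a claim about $i$ is wrong exactly if $i\in D$. To treat several error rates at once, we use the e-closure formulation of \cite{Xetal}.

\begin{definition}[Closed procedure]
The \emph{loss profile} of a procedure is a data-dependent map $I\mapsto L(I)\ge0$ that is non-decreasing with respect to inclusion. It gives the loss incurred if the claims about the indices in $I$ are the wrong ones. Let $(E_I)_{I\subseteq[m]}$ be non-negative statistics with $E_\emptyset=0$. The procedure is \emph{closed at level $\alpha$} based on $(E_I)$ if
\[
L(I)\le\alpha E_I\qquad\text{for all }I\subseteq[m].
\]
Its \emph{directional error rate} is $\E[L(D)]$.
\end{definition}

If $E_I$ is an e-value for $\bigcap_{i\in I}H_i$, that is, has mean at most one under this hypothesis, then the usual error rate satisfies $\E[L(I_0)]\le\alpha$. We use three instances.
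\begin{enumerate}
\item \emph{Familywise error rate (FWER).} The closed test rejects the set $R=\{i:E_I\ge1/\alpha\text{ for all }I\ni i\}$, and $L(I)=\one\{R\cap I\neq\emptyset\}$.
\item \emph{Simultaneous bounds} \cite{GS}. For every $R\subseteq[m]$, the number of wrong claims in $R$ is bounded by $q(R)=\max\{|R\cap I|:E_I<1/\alpha\}$. Here $L(I)=\one\{|R\cap I|>q(R)\text{ for some }R\}$.
\item \emph{FDR.} Put $\mathrm{FDP}_I(R)=|R\cap I|/(|R|\vee1)$. The user may reject any set in
\[
\mathcal R=\{R:\mathrm{FDP}_I(R)\le\alpha E_I\text{ for all }I\},
\]
and $L(I)=\max_{R\in\mathcal R}\mathrm{FDP}_I(R)$.
\end{enumerate}

\section{Directional closure principle}\label{sec:principle}

We consider local statistics of the additive form
\begin{equation}\label{eq:additive}
E_I=\sum_{i\in I}g_{i,I}(|T_i|),
\end{equation}
where each $g_{i,I}:[0,\infty)\to[0,\infty)$ is non-decreasing and $\E[g_{i,I}(|Z_i|/S_i)]<\infty$. For $\sigma\in[0,1]$ and $x\in\mathbb R$, let
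\begin{gather*}
G_{i,I}(\sigma,x)=\E\big[g_{i,I}(|x+\sigma Z_i|/S_i)\big],\\
\Delta_{i,I}(\sigma,x)=G_{i,I}(\sigma,x)-G_{i,I}(\sigma,0),\qquad
b_I(\sigma)=\sum_{i\in I}G_{i,I}(\sigma,0).
\end{gather*}
Since $|x+\sigma Z_i|$ is stochastically larger than $|\sigma Z_i|$ \cite{An}, we have $\Delta_{i,I}\in[0,\infty]$. The function $b_I$ is finite and non-decreasing. None of these quantities depends on $\Sigma$.

\begin{definition}[Stable family]
The family \eqref{eq:additive} is \emph{stable} if $\Delta_{i,K}\le\Delta_{i,I}$ whenever $i\in I\subseteq K$.
\end{definition}

In words, adding hypotheses to an intersection must not increase what is gained from shifting one of its statistics away from zero. We also need to compare how fast the local statistics decrease when the noise is reduced.

\begin{definition}[Envelope]
Functions $\rho_I:[0,1]\to[0,\infty)$, $I\subseteq[m]$, form an \emph{envelope} of the family if
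\begin{enumerate}
\item $\rho_I-b_I$ is non-negative and non-decreasing for every $I$, and
\item $\rho_K\le\rho_I$ whenever $I\subseteq K$.
\end{enumerate}
We call $\kappa=\rho_\emptyset(1)$ the \emph{size} of the envelope.
\end{definition}

\begin{theorem}[Directional closure principle]\label{thm:main}
Suppose that the family \eqref{eq:additive} is stable and has an envelope of size $\kappa$. Then, for every $\theta$ and $\Sigma$ in model \eqref{eq:model},
\[
\E\Big[\min_{I\supseteq D}E_I\Big]\le\kappa .
\]
Consequently, every procedure that is closed at level $\alpha$ based on this family has a directional error rate of at most $\kappa\alpha$.
\end{theorem}

For the proof we construct a suitable superset of $D$. Let $(B(s))_{s\in[0,1]}$ be a Brownian motion with covariance matrix $\Sigma$, independent of $S$, and let $(\mathcal F_s)$ be its filtration. Only the law of $(X,S)$ matters, so we may take $Z=B(1)$. Define
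\[
M(s)=\theta+B(s),\qquad J(s)=\{i:M_i(u)=0\text{ for some }u\le s\}.
\]
Then $M(1)=X$ and $J(0)=I_0$. The set $J(s)$ is a tool for the proof and is not needed to run a procedure.

\begin{lemma}\label{lem:random}
Under the assumptions of Theorem \ref{thm:main}, $\E[E_{J(1)}]\le\rho_{I_0}(1)$.
\end{lemma}

\begin{proof}
Write $\sigma_s=\sqrt{1-s}$ and, for each fixed $I$,
\[
U_I(s)=\rho_I(\sigma_s)+\sum_{i\in I}\Delta_{i,I}(\sigma_s,M_i(s)).
\]
Let $\zeta\le1$ be a stopping time. By the strong Markov property, $X_i$ is normal with mean $M_i(\zeta)$ and variance $\sigma_\zeta^2$ given $\mathcal F_\zeta$. As $S$ is independent of $B$,
\begin{equation}\label{eq:U}
U_I(\zeta)=\E[E_I\mid\mathcal F_\zeta]+(\rho_I-b_I)(\sigma_\zeta).
\end{equation}
The last term is non-negative and does not increase with time. Hence, for stopping times $\zeta\le\zeta'\le1$, the tower property gives
\begin{equation}\label{eq:super}
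\E[U_I(\zeta')\mid\mathcal F_\zeta]\le U_I(\zeta).
\end{equation}
All terms are non-negative, so no integrability is required.

Put $\zeta_0=0$. Let $\zeta_{k+1}$ be the first time after $\zeta_k$ at which $J$ grows, and $\zeta_{k+1}=1$ if there is none. Write $J_k=J(\zeta_k)$. Each step enlarges $J$ or reaches time one, so $\zeta_{m+1}=1$. Applying \eqref{eq:super} on the events $\{J_k=I\}\in\mathcal F_{\zeta_k}$ and summing over $I$ yields
\[
\E[U_{J_k}(\zeta_{k+1})]\le\E[U_{J_k}(\zeta_k)].
\]
Next, compare $J_k$ and $J_{k+1}$ at time $\zeta_{k+1}$. Every $j\in J_{k+1}\setminus J_k$ has $M_j(\zeta_{k+1})=0$, so its term in $U_{J_{k+1}}$ vanishes. By stability, the terms of the indices in $J_k$ do not increase. Moreover, $\rho_{J_{k+1}}\le\rho_{J_k}$. Therefore
\[
U_{J_{k+1}}(\zeta_{k+1})\le U_{J_k}(\zeta_{k+1}).
\]
Together, the last two displays give $\E[U_{J(1)}(1)]\le U_{I_0}(0)=\rho_{I_0}(1)$. Finally, $J(1)$ is $\mathcal F_1$-measurable, so \eqref{eq:U} implies $U_{J(1)}(1)\ge\E[E_{J(1)}\mid\mathcal F_1]$.
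\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $i\in D$, then $M_i(0)M_i(1)\le0$, and the continuous path $M_i$ has a zero. Hence $D\subseteq J(1)$, and the first claim follows from Lemma \ref{lem:random} and $\rho_{I_0}(1)\le\kappa$. For the second claim, note that $L(D)\le L(I)\le\alpha E_I$ for all $I\supseteq D$.
\end{proof}

It would not be enough to use $E_D$ itself. Let $m=3$, let all correlations equal $-1/2$, and take $S\equiv1$ and $\theta=(\varepsilon,\varepsilon,\varepsilon)$ with $\varepsilon>0$. Let $E_I$ be the average over $i\in I$ of $\one\{|X_i|\ge c\}/\Prob(|Z_1|\ge c)$. For large $c$, given $X_i\le-c$, the other two estimates are positive with probability close to one, and then $D=\{i\}$. Letting first $\varepsilon\to0$ and then $c\to\infty$ gives $\liminf\E[E_D]\ge3/2$. We will see in Theorem \ref{thm:e} that this family has $\kappa=1$.

\subsection{Necessity of a condition on the joint law}

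Averages of e-values control type I errors under every joint law with the given marginals. For directional errors this is false in a strong sense.

\begin{prop}\label{prop:fail}
Let $S\equiv1$ and $E_I=|I|^{-1}\sum_{i\in I}f(|X_i|)$, where $f$ is non-decreasing and $f(c)\ge1/\alpha$ for some $c>0$. For every $\varepsilon>0$ there are $m$, $t>0$ and a joint law with $X_i\sim N(t,1)$ for all $i$ under which the closed test has directional FWER at least $1-\varepsilon$.
\end{prop}

\begin{proof}
Put $u=\Prob(|t+Z_1|<c)$ and $v=\Prob(t+Z_1\le-c)>0$. Choose $t$ so large that $u+v\le\varepsilon$, and let $m=\lfloor(1-u)/v\rfloor$. Take disjoint events $A_0,A_1,\dots,A_m$ with $\Prob(A_0)=u$ and $\Prob(A_i)=v$ for $i\ge1$. Let $X_i$ lie in $(-c,c)$ on $A_0$, in $(-\infty,-c]$ on $A_i$ and in $[c,\infty)$ otherwise, each time with the corresponding truncated $N(t,1)$ law. Then $X_i\sim N(t,1)$. On $A_i$ with $i\ge1$, all hypotheses are rejected and the $i$th sign is wrong. These events have total probability $mv\ge1-u-v$.
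\end{proof}

\section{Directional closed testing with e-values}\label{sec:e}

In this section the $S_i$ are identically distributed. Let $e_i=f(|T_i|)$, where $f\ge0$ is non-decreasing and $\E[f(|Z_1|/S_1)]\le1$. For example, $e_i=h(p_i)$ has this form if $p_i$ is the two-sided $p$-value and $h\ge0$ is a non-increasing calibrator with $\int_0^1h\le1$. We call weights $w_i(I)\ge0$ \emph{monotone} if
\[
\sum_{i\in I}w_i(I)\le1\qquad\text{and}\qquad w_i(K)\le w_i(I)\quad(i\in I\subseteq K).
\]
This is the condition under which weighted Bonferroni closed tests have a short-cut \cite{HBM}.

\begin{theorem}\label{thm:e}
Let $E_I=\sum_{i\in I}w_i(I)e_i$ with monotone weights. For all $\theta$, $\Sigma$ and $\alpha$, every procedure that is closed at level $\alpha$ based on $(E_I)$ has a directional error rate of at most $\alpha$.
\end{theorem}

\begin{proof}
Put $G(\sigma,x)=\E[f(|x+\sigma Z_1|/S_1)]$. Then $\Delta_{i,I}(\sigma,x)=w_i(I)\{G(\sigma,x)-G(\sigma,0)\}$, and the term in braces is non-negative. Hence the family is stable. Take $\rho_I(\sigma)=G(\sigma,0)$ for all $I$. The function
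\[
\rho_I(\sigma)-b_I(\sigma)=\Big(1-\sum_{i\in I}w_i(I)\Big)G(\sigma,0)
\]
is non-negative and non-decreasing. So this is an envelope of size $G(1,0)\le1$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Closed e-BH}

The closed e-BH procedure \cite{Xetal} is the collection $\mathcal R$ for the monotone weights $w_i(I)=1/|I|$. It contains the rejection set of e-BH \cite{WR}.

\begin{corol}\label{cor:ebh}
Closed e-BH satisfies $\E[\max_{R\in\mathcal R}\mathrm{FDP}_D(R)]\le\alpha$.
\end{corol}

To compare this with the BY procedure, let $\eta_k=\sum_{j=1}^k1/j$, $a_k=\alpha/(k\eta_k)$ and
\begin{equation}\label{eq:by}
h_k(p)=\frac{\one\{p\le ka_k\}}{\alpha(\lceil p/a_k\rceil\vee1)},\qquad\text{so that}\qquad\int_0^1h_k=\frac1k .
\end{equation}
With $e_i=mh_m(p_i)$, e-BH is the BY procedure. We may therefore reject a largest member of $\mathcal R$ that contains the BY rejections. By Corollary \ref{cor:ebh}, this uniform improvement of BY controls the directional FDR for $z$-tests and $t$-tests with arbitrary correlation. The improvement can be strict. For $m=3$ and $p$-values $(a_3,3a_3,1)$, BY rejects only $H_1$, while the e-values are $(3,1,0)/\alpha$ and $\{1,2\}\in\mathcal R$.

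\subsection{Graphical procedures}

Every graph in the sense of Bretz et al.\ \cite{BMBP} defines monotone weights. Hartog and Lei \cite{HL} use these weights to average e-values.

\begin{corol}
For every graph, the closed test based on $E_I=\sum_{i\in I}w_i(I)e_i$ has directional FWER at most $\alpha$. Moreover, with probability at least $1-\alpha$, every $R\subseteq[m]$ contains at least $|R|-q(R)$ nonzero parameters whose sign is estimated correctly.
\end{corol}

Theorem \ref{thm:e} uses the same function $f$ for all hypotheses. Different functions can be allowed at an explicit cost.

\begin{prop}
Let $S\equiv1$ and $e_i=\cosh(\lambda_iX_i)\exp(-\lambda_i^2/2)$ with $0<\lambda_-\le\lambda_i\le\lambda_+$. For monotone weights, every closed procedure at level $\alpha$ has a directional error rate of at most $\alpha\{1+(2/e)\log(\lambda_+/\lambda_-)\}$.
\end{prop}

\begin{proof}
Stability follows as before. With $r_i=\lambda_i^2/2$,
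\[
b_I(\sigma)=\sum_{i\in I}w_i(I)\int_{1-\sigma^2}^\infty r_ie^{-r_iu}\,du .
\]
Hence $\rho_I(\sigma)=\int_{1-\sigma^2}^\infty\max_r re^{-ru}\,du$ is an envelope, where $r$ ranges between $r_-=\lambda_-^2/2$ and $r_+=\lambda_+^2/2$. Splitting the integral at $1/r_+$ and $1/r_-$ shows that its size is $(1-1/e)+e^{-1}\log(r_+/r_-)+1/e$.
\end{proof}

\subsection{Online procedures}

Now consider a fixed infinite sequence of hypotheses whose initial segments follow \eqref{eq:model}, with monotone weights defined for all finite $I$. As in the online closure principle of Fischer, Bofill Roig and Brannath \cite{FBB}, we require the weights to be \emph{predictable}: $w_i(I)=w_i(I\cap[i])$. One example is their choice $w_i(I)=\gamma_{|I\cap[i]|}$, where $(\gamma_k)$ is non-negative and non-increasing with sum at most one. The type I version of the following FDR statement is the subject of \cite{XFR}.

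\begin{theorem}
Let $E_I=\sum_{i\in I}w_i(I)e_i$ with monotone and predictable weights.
\begin{enumerate}
\item Reject $H_n$ at time $n$ if $E_I\ge1/\alpha$ for all $I\subseteq[n]$ with $n\in I$. Then the probability of ever making a wrong claim is at most $\alpha$.
\item At each time $n$, choose $R_n\subseteq[n]$ with $\mathrm{FDP}_I(R_n)\le\alpha E_I$ for all $I\subseteq[n]$. Then $\E[\sup_n\mathrm{FDP}_D(R_n)]\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $N$. Predictability gives $E_{I\cap[n]}\le E_I$ for all $I\subseteq[N]$ and $n\le N$. In the first case, if $I$ contains a rejected index $n$, then $E_I\ge E_{I\cap[n]}\ge1/\alpha$. In the second case,
\[
\mathrm{FDP}_I(R_n)=\mathrm{FDP}_{I\cap[n]}(R_n)\le\alpha E_{I\cap[n]}\le\alpha E_I .
\]
In both cases the largest loss up to time $N$ is the loss profile of a closed procedure for $H_1,\dots,H_N$. Apply Theorem \ref{thm:e} and let $N\to\infty$, using monotone convergence.
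\end{proof}

\section{Directional closed testing with $p$-values}\label{sec:p}

In many $p$-value procedures the calibrator changes with the intersection. In this section $S\equiv1$ and $\alpha\le0.17$. We write $\varphi$ for the standard normal density, $\Psi(x)=\Prob(|Z_1|\ge x)$, $p_i=\Psi(|X_i|)$ and $c(p)=\Psi^{-1}(p)$. Further, let
\[
c_0=c(\alpha),\qquad x_0=\tfrac32c_0,\qquad\beta=\frac{2}{1-2\Psi(x_0)},\qquad\delta_\alpha=\beta\,\Psi(x_0).
\]
The constant $\delta_\alpha$ is small; for instance, $\delta_{0.05}<0.007$. The next lemma shows that a slight enlargement makes such families stable. A procedure that is closed based on the original family is also closed based on the enlarged one, so it does not have to be changed. The proofs of the three lemmas in this section are in the Appendix.

\begin{lemma}\label{lem:stable}
Let $h_{i,I}:[0,1]\to[0,\infty)$ be non-increasing and zero on $(\alpha,1]$, with $h_{i,K}\le h_{i,I}$ for $i\in I\subseteq K$. Then the family \eqref{eq:additive} with
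\[
g_{i,I}(x)=h_{i,I}(\Psi(x))+\beta\,\one\{x\ge x_0\}\int_0^1h_{i,I}
\]
is stable.
\end{lemma}

\subsection{Closed Benjamini--Yekutieli}

The closed BY procedure \cite{Xetal} is the collection $\mathcal R$ based on $E_I=\sum_{i\in I}h_{|I|}(p_i)$, with $h_k$ from \eqref{eq:by}.

\begin{lemma}\label{lem:harmonic}
For all $k\ge1$ and $p\in[0,1]$, $\int_0^p(k+1)h_{k+1}\ge\int_0^pkh_k$.
\end{lemma}

\begin{theorem}\label{thm:by}
For all $\theta$ and $\Sigma$, the closed BY procedure satisfies
\[
\E\Big[\max_{R\in\mathcal R}\mathrm{FDP}_D(R)\Big]\le\alpha(1+\delta_\alpha).
\]
\end{theorem}

\begin{proof}
Both $a_k$ and $ka_k$ decrease in $k$, and $ka_k\le\alpha$. Hence $h_{k+1}\le h_k$, and Lemma \ref{lem:stable} applies. For $\sigma>0$, the density of $\Psi(\sigma|Z_1|)$ is
\[
\psi_\sigma(p)=\frac{\varphi(c(p)/\sigma)}{\sigma\varphi(c(p))},
\]
which is non-decreasing in $p$. For $|I|=k\ge1$, the enlarged family has $b_I(0)=0$ and
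\[
b_I(\sigma)=\int_0^1kh_k\,\psi_\sigma+\beta\,\Psi(x_0/\sigma).
\]
By Lemma \ref{lem:harmonic}, the probability densities $kh_k$ are stochastically decreasing in $k$. So $b_I(\sigma)$ does not increase with $|I|$. Thus $\rho_I=b_I$ for $I\neq\emptyset$, together with $\rho_\emptyset=b_{\{1\}}$, is an envelope of size $1+\delta_\alpha$.
\end{proof}

\subsection{Weighted Bonferroni procedures}

A weighted Bonferroni closed test rejects the intersection $I$ if $p_i\le\alpha w_i(I)$ for some $i\in I$. With monotone weights, this class contains the weighted Holm procedure, the fallback procedure and all graphical procedures \cite{HBM,BMBP}. Let $w_{\min}$ be the smallest nonzero weight $w_i(I)$, and put $c_1=c(\alpha w_{\min})$. For $y\ge1$, let
\[
q_c(y)=2c\,\varphi(cy)/\Psi(c)
\]
be the density of $|Z_1|/c$ given $|Z_1|\ge c$.

\begin{lemma}\label{lem:envelope}
$\displaystyle\int_1^\infty\max_{c_0\le c\le c_1}q_c(y)\,dy\le1+\frac2e\log\frac{c_1}{c_0}$.
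\end{lemma}

\begin{theorem}\label{thm:bonf}
For all $\theta$ and $\Sigma$, every weighted Bonferroni closed test with monotone weights has directional FWER at most
\[
\alpha\Big(1+\frac2e\log\frac{c_1}{c_0}+\delta_\alpha\Big).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:stable} with $h_{i,I}(p)=\one\{p\le\alpha w_i(I)\}/\alpha$, whose integral is $w_i(I)$. If the local test rejects $I$, then $E_I\ge1/\alpha$. Summing over the indices with positive weight, we have
\[
b_I(\sigma)=\sum_{i\in I}w_i(I)\Big\{\int_{1/\sigma}^\infty q_{c(\alpha w_i(I))}(y)\,dy+\beta\,\Psi(x_0/\sigma)\Big\}.
\]
All critical values in this sum lie in $[c_0,c_1]$, and the weights sum to at most one. Hence
\[
\rho_I(\sigma)=\int_{1/\sigma}^\infty\max_{c_0\le c\le c_1}q_c(y)\,dy+\beta\,\Psi(x_0/\sigma)
\]
is an envelope, and Lemma \ref{lem:envelope} bounds its size.
\end{proof}

\begin{remark}
At $\alpha=0.05$ the factor in Theorem \ref{thm:bonf} is below $1.19$ if $w_{\min}\ge1/4$, and below $1.28$ if $w_{\min}\ge1/10$. In the first case, running the procedure at level $0.042$ guarantees a directional FWER of at most $0.05$. Since $c_1^2\le2\log(1/(\alpha w_{\min}))$, the factor grows at most doubly logarithmically in $1/w_{\min}$.
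\end{remark}

\section{Discussion}\label{sec:discussion}

Closed testing for type I errors examines one fixed intersection. We showed that, for jointly normal estimates, directional errors can be handled by examining one random intersection instead. For monotone averages of e-values with a common calibrator, sign claims then need no additional adjustment. This holds for every correlation matrix, for every error rate obtained by closure, and in the online setting. By Proposition \ref{prop:fail}, it cannot be deduced from the marginals alone.

Some cases are not settled here. Theorems \ref{thm:by} and \ref{thm:bonf} are restricted to $z$-tests, and their constants exceed one. We know of no example in which these procedures exceed the nominal level, and we do not prove that none exists. Our argument also needs additive local statistics and does not cover closed Simes tests. Finally, each statistic is based on a fixed sample size, so optional stopping within an individual test is not covered.

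\section*{Appendix}
\subsection*{Omitted proofs}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Let $i\in I\subseteq K$ and $d=h_{i,I}-h_{i,K}\ge0$. Then $d(\Psi(y))=0$ for $y<c_0$, and
\[
\Delta_{i,I}(\sigma,x)-\Delta_{i,K}(\sigma,x)=A+\beta\,C\int_0^1d,
\]
where
\begin{align*}
A&=\E[d(\Psi(|x+\sigma Z_1|))]-\E[d(\Psi(|\sigma Z_1|))],\\
C&=\Prob(|x+\sigma Z_1|\ge x_0)-\Prob(|\sigma Z_1|\ge x_0)\ge0 .
\end{align*}
If $\sigma=0$, then $A\ge0$. So let $\sigma>0$, and note that $c_0\ge1.37$.

First suppose that $|x|\le x_0$. At a point $y\ge c_0$, the ratio of the densities of $|x+\sigma Z_1|$ and $|\sigma Z_1|$ is $\cosh(tu)e^{-u^2/2}$. Here $t=y/\sigma\ge1.37$ and $u=|x|/\sigma\le3t/2$. The function $v\mapsto\log\cosh(t\sqrt v)-v/2$ is concave and vanishes at zero. At $v=(3t/2)^2$ it is at least $3t^2/8-\log2>0$. Hence the density ratio is at least one, and $A\ge0$.

Now suppose that $|x|>x_0$. Then $C\ge1/2-\Psi(x_0)=1/\beta$. For $y\ge1$ and $\sigma\le1$ we have $\varphi(y/\sigma)/\sigma\le\varphi(y)$. Therefore
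\[
A\ge-\E[d(\Psi(|\sigma Z_1|))]\ge-\E[d(\Psi(|Z_1|))]=-\int_0^1d,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harmonic}]
Let $\eta(x)=\int_0^xdy/\lceil y\rceil$, so that $\eta(k)=\eta_k$ and
\[
\int_0^pkh_k=\eta(\min\{p/a_k,k\})/\eta_k .
\]
Assume $p>0$, and put $x=p/a_k$ and
\[
\lambda=\frac{a_k}{a_{k+1}}=\Big(1+\frac1k\Big)\frac{\eta_{k+1}}{\eta_k}.
\]
If $\lambda x\ge k+1$, the left side of the claim equals one. Otherwise it suffices to show that $\eta(\lambda x)/\eta(x)\ge\eta_{k+1}/\eta_k$.

On $(0,1)$ we have $y\eta'(y)/\eta(y)=1$. On $(j,j+1)$ with $1\le j\le k$,
\[
\frac{\eta(y)}{y\eta'(y)}=1+\frac{(j+1)\eta_j-j}{y}\le\eta_j+\frac{\eta_j}{j}\le\eta_k+1 .
\]
Integrating gives $\log\{\eta(\lambda x)/\eta(x)\}\ge(\log\lambda)/(\eta_k+1)$. Finally,
\[
\eta_k\log\frac{\eta_{k+1}}{\eta_k}\le\frac1{k+1}\le\log\Big(1+\frac1k\Big),
\]
and hence $\log\lambda\ge(\eta_k+1)\log(\eta_{k+1}/\eta_k)$.
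\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:envelope}]
We have $\max_cq_c\le q_{c_0}+\int_{c_0}^{c_1}(\partial_cq_c)_+\,dc$. It therefore suffices to show that $\int_1^\infty(\partial_cq_c)_+\,dy\le2/(ec)$ for every $c$.

Let $Y$ have density $q_c$ and put $W=c^2Y^2$. The score $\partial_c\log q_c(Y)$ has mean zero and equals $-W/c$ up to a constant. Thus
\[
\int_1^\infty(\partial_cq_c)_+\,dy=\frac{\E[(\E W-W)_+]}{c}=\frac{\E[(W-\E W)_+]}{c}.
\]
The hazard rate of $W$ at $w\ge c^2$ is $\varphi(\sqrt w)/\{\sqrt w\,\Psi(\sqrt w)\}$, which is at least $1/2$ by Mills' inequality. So $W=\chi(V)$, where $V$ is standard exponential and both $\chi(v)$ and $2v-\chi(v)$ are non-decreasing. Choose $v$ with $\chi(v)=\E W$. Two non-decreasing functions of $V$ have non-negative covariance, and hence
\begin{align*}
\E[(W-\E W)_+]&=\operatorname{Cov}(\chi(V),\one\{V>v\})\\
&\le2\operatorname{Cov}(V,\one\{V>v\})=2ve^{-v}\le2/e. \qedhere
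\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.
\bibitem{BY01} Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 2001.
\bibitem{BY05} Y. Benjamini and D. Yekutieli. False discovery rate-adjusted multiple confidence intervals for selected parameters. \emph{J. Amer. Statist. Assoc.} 100, 2005.
\bibitem{BMBP} F. Bretz, W. Maurer, W. Brannath and M. Posch. A graphical approach to sequentially rejective multiple test procedures. \emph{Stat. Med.} 28, 2009.
\bibitem{Fi} H. Finner. Stepwise multiple test procedures and control of directional errors. \emph{Ann. Statist.} 27, 1999.
\bibitem{FBB} L. Fischer, M. Bofill Roig and W. Brannath. The online closure principle. \emph{Ann. Statist.} 52, 2024. arXiv:2211.11400.
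\bibitem{GS} J.~J. Goeman and A. Solari. Multiple testing for exploratory research. \emph{Statist. Sci.} 26, 2011.
\bibitem{GGR} A. Grandhi, W. Guo and J.~P. Romano. Control of directional errors in fixed sequence multiple testing. arXiv:1602.02345.
\bibitem{GR} W. Guo and J.~P. Romano. On stepwise control of directional errors under independence and some dependence. arXiv:1602.02854.
\bibitem{HL} W. Hartog and L. Lei. Family-wise error rate control with e-values. arXiv:2501.09015.
\bibitem{HS} R. Heller and A. Solari. Simultaneous directional inference. \emph{J. R. Stat. Soc. B} 86, 2024. arXiv:2301.01653.
\bibitem{HBM} G. Hommel, F. Bretz and W. Maurer. Powerful short-cuts for multiple testing procedures with special reference to gatekeeping strategies. \emph{Stat. Med.} 26, 2007.
\bibitem{MPG} R. Marcus, E. Peritz and K.~R. Gabriel. On closed testing procedures with special reference to ordered analysis of variance. \emph{Biometrika} 63, 1976.
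\bibitem{SSF} S.~K. Sarkar, P.~K. Sen and H. Finner. On two results in multiple testing. \emph{IMS Lecture Notes Monogr. Ser.} 47, 2004.
\bibitem{Sh} J.~P. Shaffer. Control of directional errors with stagewise multiple test procedures. \emph{Ann. Statist.} 8, 1980.
\bibitem{VW} V. Vovk and R. Wang. E-values: calibration, combination and applications. \emph{Ann. Statist.} 49, 2021.
\bibitem{WR} R. Wang and A. Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B} 84, 2022.
\bibitem{WBT} P.~H. Westfall, F. Bretz and R.~D. Tobias. Directional error rates of closed testing procedures. \emph{Stat. Biopharm. Res.} 5, 2013.
\bibitem{XFR} Z. Xu, L. Fischer and A. Ramdas. Improving online FDR procedures via online analogs of e-closure and compound e-values. arXiv:2603.24792.
\bibitem{Xetal} Z. Xu, A. Solari, L. Fischer, R. de Heide, A. Ramdas and J. Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517.
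\end{thebibliography}

\end{document}
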